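\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\XX}{\mathbb X}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\sV}{\mathsf V}
\newcommand{\sI}{\mathsf I}
\newcommand{\sD}{\mathsf D}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
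\newcommand{\vv}{\mathsf v}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\law}{Law}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The size of chaos on networks with rough common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35, 60H10, 60L20}
\keywords{Non-exchangeable particle system; relative entropy; common noise.}

\begin{abstract}
We estimate the distance to a product law of any subset of particles that interact through a weighted network. For smooth data, relative entropy and Wasserstein distance are bounded by an explicit count of walks, which on undirected networks is matched term by term by a lower bound. This removes the prefactor from the estimates of Lacker, Yeung and Zhou and improves them for individual subsets. The noise may be degenerate, interacting and partly rough. The proof differentiates the dynamics along subspaces adapted to the network.
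\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\xi$ be an $n\times n$ matrix with non-negative entries whose row and column sums are at most one, and consider the particle system
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&dY^i_t=b^i(Y^i_t,\nu^i_t)\,dt+\sigma^i(Y^i_t,\nu^i_t)\,dB^i_t+f^i(Y^i_t,\nu^i_t)\,d\X_t,\\
&\nu^i_t=\textstyle\sum_{j=1}^n\xi_{ij}\,\delta_{Y^j_t},\qquad i=1,\dots,n,
\end{aligned}\right.
\end{equation}
in $\R^d$, with independent initial positions. The $B^i$ are independent Brownian motions, and the common noise $\X$ is a deterministic geometric rough path of H\"older exponent $\alpha\in(\frac13,\frac12]$. Either noise may be absent. The particles are not exchangeable. They are compared with the \emph{independent projection} $\bar Y$, which solves the same equations, from the same initial positions, with $\nu^i_t$ replaced by
\begin{equation}\label{eq:proj}
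\bar\nu^i_t=\textstyle\sum_{j=1}^n\xi_{ij}\law(\bar Y^j_t).
\end{equation}
For $v\subset\{1,\dots,n\}$, let $P^v_t$ and $Q^v_t$ be the laws of $(Y^i_t)_{i\in v}$ and $(\bar Y^i_t)_{i\in v}$. The second is a product measure. We ask how the distance between the two depends on $\xi$ and $v$.

For $\eps\in(0,\frac12]$ put
\begin{equation}\label{eq:defs}
R=(I-\eps\xi)^{-1}=I+A,\qquad \Gamma=RR^\top-I,\qquad \beta_i=\sum_jR_{ij}\Gamma_{jj},
\end{equation}
and
\begin{equation}\label{eq:S}
\cS(v)=\sum_{i,j\in v}\Gamma_{ij}^2+\sum_{i\in v}\beta_i^2 .
\end{equation}
Thus $\Gamma_{ij}$ is a weighted count of the pairs of walks that start at $i$ and $j$ and end at the same vertex. In informal terms, our answer is the following.

\begin{theorem*}
For smooth coefficients and initial laws (see Assumptions \ref{ass:coef} and \ref{ass:init}),
\[
H(P^v_t\,|\,Q^v_t)+W_2^2(P^v_t,Q^v_t)\le C\,\cS(v),
\]
with $C$ independent of $n$, $\xi$ and $v$ (see Theorem \ref{thm:main}). For additive Brownian noise the entropy bound holds on path space (see Theorem \ref{thm:path}). On undirected networks, one fixed model satisfies the reverse inequality with the resolvent $R$ replaced by an exponential (see Theorem \ref{thm:lower}).
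\end{theorem*}

Write $k=|v|$ and $\delta=\max_{i,j}\xi_{ij}$. On the complete graph, $\cS(v)$ is of order $k^2/n^2$. This rate was discovered by Lacker \cite{Lac23}, through a hierarchy of entropy inequalities. His method was extended to singular kernels in \cite{Wan24}, to weakly interacting elliptic diffusion coefficients in \cite{GGP24}, and to non-pairwise drifts in \cite{AL26}. On a general network, the coupling argument of \cite{Szn91} gives a mean square error of order $\delta$ per particle, see \cite{JPS25}.

The closest earlier work is by Lacker, Yeung and Zhou \cite{LYZ24}. For pairwise drifts and constant non-degenerate diffusion, they bound the entropy by $C(\delta k+1)(\delta k)^2$, and also by
\begin{equation}\label{eq:LYZ}
C(\delta k+1)\Big(\sum_{i,j\in v}\xi_{ij}^2+\delta\sum_{i,j\in v}(\xi^\top\xi+\xi\xi^\top)_{ij}+\delta^2k\Big).
\end{equation}
They also prove bounds for the average over subsets of size $k$, with the same prefactor $\delta k+1$. A linear Gaussian example shows that the averaged bounds have the right order while $\delta k$ stays bounded. This line of work continues with Fisher information estimates in \cite{Gra26} and a central limit theorem in \cite{SY26}. As far as we know, two questions have remained open: whether the prefactor is needed for nonlinear dynamics, and what the true order is for an individual subset.

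We answer both for smooth systems. The prefactor is not needed (Corollary \ref{cor}). The bracket in \eqref{eq:LYZ} is not the true order either. On a $\Delta$-regular graph without $4$-cycles the order is $(k+e(v))/\Delta^2$, where $e(v)$ is the number of edges inside $v$. If $v$ is one side of such a graph that is bipartite, this is smaller than the bracket by a factor $\Delta$. Moreover, Theorem \ref{thm:main} does not use any dissipation, on which the hierarchy depends (see \cite{Wan24}). It covers deterministic networks as well as interaction through either noise.

Our hypotheses are stronger than those of \cite{LYZ24} in other respects. We need smooth bounded coefficients, independent initial positions that are smooth images of Gaussian variables, and bounded column sums throughout. We do not treat irregular drifts, and our constants depend on the time horizon.

We work in the rough setting of Friz, Hocquet and L\^e \cite{FHL25}. They freeze the common noise as a rough path and lift measure-dependent coefficients to a space of random variables. The lift is not smooth enough on that space for rough path theory, so they differentiate it only along a smaller Banach space of directions. The same obstruction is present in \eqref{eq:system}. The map $y\mapsto\sum_j\xi_{ij}\chi(y_j)$ is a lift on a finite measure space, and its third derivative on $L_2(\xi_{i\cdot})$ has norm of order $(\min_j\xi_{ij})^{-1/2}$. Along bounded directions it is smooth, uniformly in $\xi$. We choose, for each perturbation, a \emph{scale} of subspaces whose weights describe how that perturbation spreads through the network. Regularity along a scale passes from the coefficients to the solution, and it yields the entries of $\Gamma$ and $\beta$.

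These derivative bounds become entropy bounds in two steps. First, a Gaussian covariance identity and an integration by parts control conditional expectations given the particles in $v$. This is in the spirit of the Malliavin--Stein method \cite{NP12} and of second order Poincar\'e inequalities \cite{Cha09}, whose discrete version was applied to mean field dynamics in \cite{Due21}. Second, we give each particle a twin and move half of its weight to the twin. Symmetry cancels the first order effect of this move, as in antithetic multilevel methods \cite{ST21}, and repeated doubling leads to the independent projection.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:prelim} collects the results we quote, and Section \ref{sec:main} states ours. Section \ref{sec:scales} introduces the twin system and proves its regularity along scales. Section \ref{sec:cond} contains the conditioning lemmas. The main results are proved in Section \ref{sec:proofs}. A lemma on the limiting flow is proved in the appendix.

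\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Frequently used notation}
We fix a horizon $T$ and write $[n]=\{1,\dots,n\}$. The $L_p$ norm of a random variable is $\|\cdot\|_p$, the Euclidean norm is $|\cdot|$, and the Frobenius norm is $\|\cdot\|_F$. Inequalities between matrices are entrywise. The set of sub-probability measures on $\R^d$ is $\mathcal M$. We write $H$ for relative entropy and $W_2$ for the quadratic Wasserstein distance. Both are jointly lower semicontinuous under weak convergence. For densities $\pp,\qq$ we set
\[
\Ent(\pp)=\int\pp\log\pp,\qquad I(\pp)=\int|\nabla\log\pp|^2\pp,\qquad I(\pp|\qq)=\int\Big|\nabla\log\frac{\pp}{\qq}\Big|^2\pp .
\]

Constants $C$ may depend on $d$, the dimensions of the noises, $T$, $\alpha$, $\eps$, an upper bound for $|\X|_\alpha$, and the numbers $L_r$ of Section \ref{sec:main}. They may also depend on the orders of differentiation and integration under discussion. They never depend on $n$, $\xi$ or $v$.

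\subsection{Rough equations}\label{sec:rough}
Let $\X=(X,\XX)$ be a weakly geometric $\alpha$-H\"older rough path, and let $|\X|_\alpha$ be the sum of the $\alpha$-H\"older norm of $X$ and the $2\alpha$-H\"older norm of $\XX$. There are $C^1$ paths whose canonical lifts have norms bounded in terms of $|\X|_\alpha$ and converge to $\X$ in every H\"older rough path metric of exponent $\alpha'\in(\frac13,\alpha)$; see \cite[Chapter 2]{FH20}.

We use the following case of \cite[Theorems 3.10 and 3.11]{FHL25}, which builds on \cite{FHL21}. Consider a McKean--Vlasov equation with rough common noise, time-independent coefficients and a square integrable initial condition. Suppose that the Lions lifts on $L_2$ of the drift and diffusion coefficients are bounded and Lipschitz along $L_4$. Suppose that the lift of the rough coefficient is bounded and has two bounded derivatives along $L_4$, the second of which is Lipschitz along $L_4$. Then the equation has a unique solution, and this solution depends continuously in $L_4$ on the rough path. For a $C^1$ path it is the It\^o solution.

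\subsection{Gaussian calculus}
Let $\omega$ be an isonormal Gaussian process with gradient $\sD$ and divergence $\sD^*$. Let $\omega'$ be an independent copy, and put $\omega^\lambda=\lambda\omega+\sqrt{1-\lambda^2}\,\omega'$. For $F,G$ and a vector field $u$ in the Sobolev class $\mathbb D^{1,2}$,
\begin{gather}
\operatorname{Cov}(F,G)=\int_0^1\E\langle \sD F(\omega^\lambda),\sD G(\omega)\rangle\,d\lambda,\qquad \operatorname{Var}F\le\E|\sD F|^2,\label{eq:cov}\\
\E\langle u,\sD F\rangle=\E[F\,\sD^*u],\qquad \E(\sD^*u)^2\le\E|u|^2+\E|\sD u|^2 .\label{eq:div}
\end{gather}
See \cite[Sections 2.9 and 2.11]{NP12} and \cite[Section 1.3]{Nua06}. We often apply these to some of the Gaussian variables, conditionally on the others.

\subsection{Entropy along curves}
For $\pp,\qq$ with finite second moments, displacement convexity gives the HWI inequality \cite{OV00}
\begin{equation}\label{eq:HWI}
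\Ent(\pp)\le\Ent(\qq)+W_2(\pp,\qq)\,I(\pp)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:curve}
Let $(\Upsilon^\lambda)_{\lambda\in[0,1]}$ be a random $C^1$ curve in $\R^N$ with $\Upsilon^0\in L_2$ and $\int_0^1\|\dot\Upsilon^\lambda\|_2^2\,d\lambda<\infty$. Put $\pp^\lambda=\law(\Upsilon^\lambda)$ and $\vv^\lambda=\E[\dot\Upsilon^\lambda|\Upsilon^\lambda]$. Then
\[
W_2(\pp^0,\pp^1)\le\int_0^1\|\vv^\lambda\|_2\,d\lambda .
\]
Let further $\qq=e^{-U}$ be a probability density with $U\in C^1$ and $U(\Upsilon^0)\in L_1$. Suppose that $\|\nabla U(\Upsilon^\lambda)\|_2^2$ and $I(\pp^\lambda)$ are integrable in $\lambda$, and that $I(\pp^0)$ and $I(\pp^1)$ are finite. Then
\[
|H(\pp^1|\qq)-H(\pp^0|\qq)|\le\int_0^1\|\vv^\lambda\|_2\,I(\pp^\lambda|\qq)^{1/2}\,d\lambda .
\]
\end{lemma}

\begin{proof}
The laws solve the continuity equation with velocity $\vv^\lambda$, so the first claim is \cite[Theorem 8.3.1]{AGS08}. By \eqref{eq:HWI}, $\Ent$ is finite at both ends. It is displacement convex with slope $I^{1/2}$. Hence $\Ent(\pp^\lambda)$ is absolutely continuous, with derivative $\E[\nabla\log\pp^\lambda(\Upsilon^\lambda)\cdot\vv^\lambda]$; see \cite[Corollary 2.4.10, Section 10.1.2, Theorem 10.4.6]{AGS08}. Add the derivative $\E[\nabla U(\Upsilon^\lambda)\cdot\vv^\lambda]$ of $\E U(\Upsilon^\lambda)$ and use the Cauchy--Schwarz inequality.
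\end{proof}

\section{Assumptions and main results}\label{sec:main}

A \emph{network} is a square matrix with non-negative entries whose row and column sums are at most one. We fix a sequence $(L_r)_{r\ge0}$ of positive numbers.

\begin{assumption}\label{ass:coef}
Each $g\in\{b^i,\sigma^i,f^i\}$ is a function on $\R^d\times\mathcal M$ with flat derivatives of all orders. That is, there are functions $g^{(q)}(y,\mu;z_1,\dots,z_q)$ with $g^{(0)}=g$ and
\[
\frac{d}{ds}g^{(q)}(y,\mu_s;z)=\int g^{(q+1)}(y,\mu_s;z,z')\,(\mu_1-\mu_0)(dz'),\qquad \mu_s=(1-s)\mu_0+s\mu_1 .
\]
The derivatives of $g^{(q)}$ of order $r\ge0$ in $(y,z)$ exist, are jointly continuous, and are bounded by $L_{q+r}$.
\end{assumption}

Examples are $g(y,\mu)=\Phi(y,\int\chi(y,z)\mu(dz))$ with $\Phi,\chi\in C_b^\infty$. No ellipticity is assumed.

\begin{assumption}\label{ass:init}
We have $Y^i_0=\kappa_i(\zeta_i)$, where the $\zeta_i$ are standard Gaussian vectors in $\R^d$, independent of each other and of the Brownian motions.
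\begin{enumerate}[label=(\alph*)]
\item Each $\kappa_i\colon\R^d\to\R^d$ is smooth, with $|\kappa_i(0)|\le L_0$ and $|\nabla^r\kappa_i|\le L_r$ for $r\ge1$.
\item Each $\kappa_i$ is a diffeomorphism with $|(\nabla\kappa_i)^{-1}|\le L_0$.
\end{enumerate}
\end{assumption}

The independent projection is one McKean--Vlasov equation in $\R^{nd}$. Derivatives of order $c\le3$ of its lifted coefficients are finite sums of integrals of bounded kernels against $c$ directions. By H\"older's inequality, the result quoted in Section \ref{sec:rough} applies to it, as in \cite[Examples 3.12 and 4.1]{FHL25}. It also applies to \eqref{eq:system}. The components of $\bar Y$ are independent when $X$ is $C^1$, hence in general by continuity.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:coef} and \ref{ass:init} hold and let $\eps\in(0,\frac12]$. There is a constant $C$ such that, for every network $\xi$, every $v\subset[n]$ and every $t\le T$,
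\[
H(P^v_t\,|\,Q^v_t)+W_2^2(P^v_t,Q^v_t)\le C\,\cS(v).
\]
\end{theorem}

The next result is in the setting of \cite{LYZ24}. It allows deterministic initial positions.

\begin{theorem}[Path space]\label{thm:path}
Let Assumptions \ref{ass:coef} and \ref{ass:init}(a) hold with $f^i=0$ and $\sigma^i=I$, and let $\eps\in(0,\frac12]$. There is a constant $C$ such that, for every network $\xi$ and every $v\subset[n]$, the laws $P^v,Q^v$ of the trajectories on $[0,T]$ satisfy
\[
H(P^v\,|\,Q^v)\le C\,\cS(v).
\]
\end{theorem}

Put $s_i=\sum_j\xi_{ij}^2$ and $s_i'=\sum_j\xi_{ji}^2$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $d=2$, $f^i=0$, $\kappa_i=\mathrm{id}$ and $\sigma^i=\varsigma I$ with $\varsigma\in\{0,1\}$. There are a drift $b^i=b$ satisfying Assumption \ref{ass:coef} and a constant $c>0$ such that, for every network $\xi$ and every $v\subset[n]$,
\[
\min\big\{H(P^v_1|Q^v_1),\,W_2^2(P^v_1,Q^v_1)\big\}\ge c\sum_{i,j\in v}\big(e^{c\xi}e^{c\xi^\top}-I\big)_{ij}^2+c\sum_{i\in v}\big(e^{c\xi}s\big)_i^2 .
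\]
\end{theorem}

If $\xi$ is symmetric with zero diagonal, then $\Gamma_{jj}$ is comparable to $s_j$ (see \eqref{eq:diag}), so $\beta$ is comparable to $Rs$. The upper and lower bounds then involve the same walks. They differ only in the weight given to a walk of length $m$, which is $\eps^m$ for an arbitrarily small $\eps$ in the first and $c^m/m!$ in the second.

\begin{corollary}\label{cor}
Let $\mathcal E(v)$ be the left-hand side in Theorem \ref{thm:main} or in Theorem \ref{thm:path}, under the respective hypotheses. Let $k=|v|$ and $\delta=\max_{i,j}\xi_{ij}$.
\begin{enumerate}[label=(\roman*)]
\item $\mathcal E(v)\le C\min\{\delta^2k^2,\delta k\}$.
\item $\mathcal E(v)$ is bounded by \eqref{eq:LYZ} without the factor $\delta k+1$.
\item If $n\ge2$ and $\xi$ has zero diagonal, the average of $\mathcal E(v)$ over all $v$ of size $k$ is at most
\[
C\Big(\frac{k(k-1)}{n(n-1)}\sum_is_i+\frac kn\sum_i(s_i+s_i')^2\Big).
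\]
\item If $\Delta\xi$ is the adjacency matrix of a $\Delta$-regular graph without $4$-cycles, then $\mathcal E(v)\le C(k+e(v))/\Delta^2$.
\end{enumerate}
In the model of Theorem \ref{thm:lower}, with $t=T=1$, the bound (iv) is attained up to a constant for every $v$, and (iii) is attained for every symmetric $\xi$ and every $k$.
\end{corollary}

\begin{remark}[Stochastic common noise]
Theorem \ref{thm:main} applies to almost every realisation of a Stratonovich Brownian rough path, or of a fractional Brownian rough path with Hurst index above $\frac13$. The constant is then a finite random variable that serves for all networks at once. For the identification of $P^v_t$ and $Q^v_t$ with conditional laws in the Brownian case, see \cite[Section 3.3]{FHL25} and \cite{FLZ25}.
\end{remark}

\section{Lifts and regularity along scales}\label{sec:scales}

Until the last step of each proof we assume that $X$ is $C^1$ and that all entries of $\xi$ are positive. No constant $C$ will depend on $\dot X$ or on $\min\xi_{ij}$.

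\subsection{The twin system}
Let $\sV=[n]\times\{+,-\}$. We call $(l,+)$ and $(l,-)$ the \emph{twins} over the \emph{site} $l$, and we identify $(l,+)$ with $l$. Objects indexed by sites, such as $\xi_{jk}$, $A_{jk}$, $b^j$ and $\kappa_j$, are evaluated at elements of $\sV$ through their sites. We also set
\[
\bar R_{jk}=1_{j=k}+A_{jk},\qquad j,k\in\sV .
\]
This matrix has row and column sums at most $3$, hence operator norm at most $3$.

For $y\in(\R^d)^\sV$ and $\theta\in[-1,1]^n$, define the \emph{lift} of a coefficient by
\[
\hat g^j(y,\theta)=g^j\Big(y_j,\ \sum_{l\in[n]}\xi_{jl}\Big(\frac{1+\theta_l}2\delta_{y_{(l,+)}}+\frac{1-\theta_l}2\delta_{y_{(l,-)}}\Big)\Big).
\]
With independent Brownian motions $(B^j)_{j\in\sV}$, the \emph{twin system} is
\begin{equation}\label{eq:twin}
dY^j_t=\hat b^j(Y_t,\theta)\,dt+\hat\sigma^j(Y_t,\theta)\,dB^j_t+\hat f^j(Y_t,\theta)\dot X_t\,dt,\qquad Y^j_0=\kappa_j(x_j).
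\end{equation}
For fixed $n$ the lifts extend to $C_b^\infty$ functions of $(y,\theta)$ on the whole space. By \cite[Chapter 4]{Kun90}, $Y_t$ is smooth in $(x,\theta)$, and its derivatives have moments of all orders, bounded uniformly in $(x,\theta)$. Under Assumption \ref{ass:init}(b) it is a diffeomorphism in $x$. We write $J=\nabla_xY$ and $K=J^{-1}$, with $d\times d$ blocks $J_{jk},K_{jk}$.

Let $\xi^{(m)}$ be the network on $[n]\times[m]$ with entries $\xi_{ij}/m$, in which all copies of $i$ have the data of $i$. We identify $i$ with its first copy. Substitute independent Gaussian vectors $x_j=\zeta_j$ in \eqref{eq:twin}.
\begin{itemize}
\item At $\theta=\one$ the $+$ particles solve \eqref{eq:system}. The matrix $J$ is block triangular, so for $i\in[n]$ the block $K_{ii}$ is the one of \eqref{eq:system}.
\item At $\theta=0$ the twin system is \eqref{eq:system} for the network $\xi^{(2)}$.
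\end{itemize}
All the networks $\xi^{(m)}$ have the same $Q^v_t$. Since $A^{(m)}$ has entries $A_{ij}/m$, we find
\begin{equation}\label{eq:scaling}
\Gamma^{(m)}_{ij}=\Gamma_{ij}/m,\qquad \beta^{(m)}_i=\beta_i/m,\qquad \cS^{(m)}(v)=\cS(v)/m^2 .
\end{equation}

\subsection{Scales}
Let $\sI=\sV\cup\{\theta_1,\dots,\theta_n\}$ index all variables. For $k\in\sI$, let $\partial_k$ be the corresponding gradient. For $l\in[n]$ put
\begin{equation}\label{eq:eta}
\eta^l_i=\sum_{m\in[n]}R_{im}\big(A_{ml}^2+\xi_{ml}A_{ll}\big).
\end{equation}

\begin{definition}\label{def:scale}
A \emph{scale} is a triple $(h_0,h_1,h_2)$ of functions on $\sI$, with $h_0=1$, of one of the following types.
\begin{enumerate}[label=(\Roman*)]
\item For some $k\in\sV$: $h_1=h_2=\bar R_{\cdot k}$ on $\sV$, and $h_1=h_2=0$ off $\sV$.
\item For some $l\in[n]$: $h_1=A_{\cdot l}$ and $h_2=\eta^l$ on $\sV$, $h_1(\theta_l)=1$, and all other values of $h_1,h_2$ are $0$.
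\end{enumerate}
Given a scale and a family $F=(F^j)_{j\in\sV}$ of smooth random functions, set
\begin{equation}\label{eq:norm}
[F]_{r,p}=\max\ \frac1{h_{q_1+\dots+q_m}(j)}\sum_{k_1,\dots,k_m\in\sI}\sup\|\partial_{k_1}\cdots\partial_{k_m}F^j\|_p\ h_{q_1}(k_1)\cdots h_{q_m}(k_m).
\end{equation}
The maximum runs over $j\in\sV$, $1\le m\le r$ and $q_1+\dots+q_m\le2$. The supremum runs over $\sI$-indexed variables \emph{and all time variables} on which $F$ depends. We put $|F|_{r,p}=[F]_{r,p}+\max_j\sup\|F^j\|_p$, and we drop $p$ for deterministic $F$. For a block matrix $M=(M_{jk})_{j,k\in\sV}$, we define $[M]_{r,p}$ by writing $M_{jk_1}$ for $\partial_{k_1}F^j$ in \eqref{eq:norm}, with $k_1\in\sV$.
\end{definition}

Let $E_q$ be the space of directions dominated by a multiple of $h_q$, with its weighted supremum norm. A bound on $[F]_r$ says that the derivatives of $F$ map $E_{q_1}\times\dots\times E_{q_m}$ to $E_{q_1+\dots+q_m}$, and that this remains true with absolute values inside the sums. This resembles differentiability along a subspace \cite[Definition 2.1]{FHL25}.

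We have $\eps\xi\le A\le1$ and $\eps\xi R=\eps R\xi=A$. Hence every scale satisfies
\begin{equation}\label{eq:super}
h_1(j)^2\le2h_2(j),\qquad \sum_{k\in\sV}\xi_{jk}h_q(k)\le Ch_q(j),\qquad j\in\sV,\ q=0,1,2 .
\end{equation}
Since $\Gamma_{mm}=2A_{mm}+\sum_lA_{ml}^2$, we also have
\begin{equation}\label{eq:sumeta}
A_{ii}+\sum_l\eta^l_i\le C\beta_i .
\end{equation}
The first inequality in \eqref{eq:super} gives $[\kappa]_r\le C$ for the family $(\kappa_j(x_j))_j$.

\begin{lemma}\label{lem:lift}
For every scale and every $r$, we have $|\hat b|_r+|\hat\sigma|_r+|\hat f|_r\le C$.
\end{lemma}

\begin{proof}
Fix $j\in\sV$ and $k_1,\dots,k_m\in\sI$, and regard $\theta_l$ as lying over the site $l$. Let $S$ be the set of sites of those $k_a$ that differ from $j$. Let $c_l$ be the number of occurrences of $\theta_l$. Each derivative in $\theta_l$ produces a factor $\xi_{jl}$. If $l\in S$ and $c_l=0$, then some derivative over $l$ must act on the measure argument, and it produces the same factor. What remains is a bounded number of derivatives of the functions $g^{(q)}$. Hence
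\[
|\partial_{k_1}\cdots\partial_{k_m}\hat g^j|\le C\prod_{l\in S}\xi_{jl}^{\max(1,c_l)} .
\]
Summing the right-hand side over an index of weight $h_0$ gives at most $C$ times the same bound without that index. Indeed, the index equals $j$, or lies over a site that is already present, or brings a new factor $\xi_{jl}$; and $\sum_l\xi_{jl}\le1$. It remains to treat one index of weight $h_q$, $q\in\{1,2\}$, or two indices of weight $h_1$.

One index contributes at most a constant times
\[
h_q(j)+\sum_{k\in\sV}\xi_{jk}h_q(k)+\sum_l\xi_{jl}h_q(\theta_l),
\]
which is at most $Ch_q(j)$. Two indices $k,k'\in\sV$ reduce to this case, because $h_1(k)h_1(k')\le h_2(k)+h_2(k')$. The other cases occur only for type (II). Two indices $\theta_l$ contribute $C\xi_{jl}^2\le Ch_2(j)$. One index $\theta_l$ and one index in $\sV$ contribute at most
\[
C\xi_{jl}\Big(h_1(j)+2A_{ll}+\sum_{k\in\sV}\xi_{jk}h_1(k)\Big)\le C\big(A_{jl}^2+\xi_{jl}A_{ll}\big)\le Ch_2(j).\qedhere
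\]
\end{proof}

For a map $G$ with values in $(\R^d)^\sV$, we write $F(G)$ for $F(G,\theta)$. The symbol $\nabla$ denotes differentiation in the $\sV$-variables.

\begin{lemma}[Composition]\label{lem:comp}
For every scale, every $r\ge1$ and every $m\ge1$,
\begin{gather*}
[F(G)]_r\le C[F]_r(1+[G]_r)^r,\\
\big|\nabla^mF(G)[G_1,\dots,G_m]\big|_r\le C[F]_{r+m}(1+[G]_r)^r\prod_{a=1}^m|G_a|_r .
\end{gather*}
The second bound remains true if absolute values are taken before summing over the $m$ contracted indices. For random $G,G_a$, both bounds hold with $p$ on the left and $(r+m)p$ on the right. For block matrices, $[MM']_{r,p}\le C[M]_{r,2p}[M']_{r,2p}$.
\end{lemma}

\begin{proof}
By the rules of Leibniz and Fa\`a di Bruno, a derivative of the composition is a sum, over a bounded number of ways of splitting $k_1,k_2,\dots$ into groups, of terms
\[
\sum_{j_1,j_2,\dots}\big(\partial_{j_1}\partial_{j_2}\cdots F^j\big)(G)\ \prod_a\partial_{\text{group }a}\,\tilde G_a^{\,j_a}.
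\]
Here each $\tilde G_a$ is the map $(G,\theta)$ or one of $G_1,\dots,G_m$, and only in the latter case may the group be empty. Take absolute values, apply H\"older's inequality, and sum over the indices of group $a$ with their weights. This gives the norm of $\tilde G_a$ times $h_{q(a)}(j_a)$, where $q(a)$ is the sum of the $q$'s in the group. The sum over the $j_a$ is then one of those in the definition of $[F]$. For a matrix product, sum first over the indices that fall on $M'$.
\end{proof}

\subsection{Regularity of the solution}

\begin{proposition}\label{prop:flow}
For every scale, every $r\ge1$ and every $p\ge2$, the solution of \eqref{eq:twin} satisfies
\[
\max_j\sup\|Y^j_t-\kappa_j(x_j)\|_p+[Y]_{r,p}+[K]_{r,p}\le C .
\]
Assumption \ref{ass:init}(b) is needed only for the bound on $K$.
\end{proposition}

\begin{proof}
All the norms below are finite a priori, because the scale is positive on $\sV$. We first solve the rough part, by Davie's argument \cite{Dav08}. We then remove it by a flow transformation, as in \cite{CDFO13}.

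\emph{Step 1: the rough flow.} Let $\Psi_{u,t}$ be the flow of $\dot y=\hat f(y,\theta)\dot X$ from time $u$ to time $t$, with $u,t$ in either order. Restrict all times to an interval of length $\tau$ and write $\Psi_t=\Psi_{u,t}$. The time $u$ is one more variable in the suprema. For $s<t$ put
\[
a=\Big|\frac{\Psi_t-\Psi_s}{(t-s)^\alpha}\Big|_r,\qquad a'=\Big|\frac{\Psi_t-\Psi_s-\hat f(\Psi_s)X_{s,t}}{(t-s)^{2\alpha}}\Big|_r,
\]
and, with $F=\nabla\hat f\,\hat f$,
\[
\mathcal R_{s,t}=\Psi_t-\Psi_s-\hat f(\Psi_s)X_{s,t}-F(\Psi_s)\XX_{s,t}.
\]
Suppose that $a\tau^\alpha\le1$. Then $[\Psi]_r\le2$, because $\Psi_{u,u}$ is the identity. For $s<s'<t$, Chen's relation shows that $\mathcal R_{s,t}-\mathcal R_{s,s'}-\mathcal R_{s',t}$ equals
\[
\big(\hat f(\Psi_{s'})-\hat f(\Psi_s)-F(\Psi_s)X_{s,s'}\big)X_{s',t}+\big(F(\Psi_{s'})-F(\Psi_s)\big)\XX_{s',t}.
\]
By Taylor's formula and Lemmas \ref{lem:lift} and \ref{lem:comp}, this expression divided by $(t-s)^{3\alpha}$ has $|\cdot|_r$-norm at most $C(a'+a^2+a)$. Every partial derivative of every component of $\mathcal R_{s,t}$ is $O((t-s)^2)$, since $X$ is $C^1$. We apply the sewing lemma \cite[Lemma 4.2]{FH20} to each of them separately and then sum with the weights. This gives the same bound for $\mathcal R_{s,t}/(t-s)^{3\alpha}$. Therefore
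\[
a'\le C+C\tau^\alpha(a'+a^2+a)\le C+C\tau^\alpha a'+Ca,\qquad a\le C+\tau^\alpha a'.
\]
There is thus $\tau_0\ge1/C$ such that $\tau\le\tau_0$ and $a\tau^\alpha\le1$ imply $a\tau^\alpha\le\frac12$. The quantity $a\tau^\alpha$ is continuous in $\tau$ and vanishes at $0$, so it is at most $\frac12$ for all $\tau\le\tau_0$. Composing over a grid of mesh $\tau_0$, we obtain, for $\Psi=\Psi_{0,t}$ and its inverse $\Theta=\Psi_{t,0}$,
\[
|\Psi-\mathrm{id}|_r+|\Theta-\mathrm{id}|_r\le C .
\]

\emph{Step 2: the It\^o part.} By It\^o's formula, $Z_t=\Theta(Y_t)$ solves
\[
dZ^j=\tilde b^j(Z)\,dt+\sum_{k\in\sV}\tilde\sigma^{jk}(Z)\,dB^k,\qquad Z_0^j=\kappa_j(x_j),
\]
where
\[
\tilde b^j=\sum_{k\in\sV}\Big(\partial_k\Theta^j\,\hat b^k+\tfrac12\partial_k^2\Theta^j:\hat\sigma^k(\hat\sigma^k)^\top\Big)(\Psi),\qquad \tilde\sigma^{jk}=(\partial_k\Theta^j\,\hat\sigma^k)(\Psi).
\]
Lemma \ref{lem:comp} gives $|\tilde b|_r\le C$. It gives the same bound for $\tilde\sigma$, with $k$ as an additional summation index of weight $h_0$. By the Burkholder and Minkowski inequalities, for adapted $G^k$ and an interval $\mathcal J$ of length $\tau$,
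\begin{equation}\label{eq:BDG}
\Big\|\sum_k\int_{\mathcal J}G^k_s\,dB^k_s\Big\|_p\le C\sqrt\tau\sum_k\sup_{s\in\mathcal J}\|G^k_s\|_p .
\end{equation}
In particular $\|Z^j_t-\kappa_j(x_j)\|_p\le C$.

We bound $[Z]_{r,p}$ by induction on $r$, for all $p$ at once. When the equation is differentiated $r$ times, the derivatives of $Z$ of order $r$ appear linearly, multiplied by first derivatives of $\tilde b$ and $\tilde\sigma$. The other terms involve only lower orders, and they are bounded by the induction hypothesis and the proof of Lemma \ref{lem:comp}. Let $N$ be the value of $[Z]_{r,p}$ when time is restricted to $[t_0,t_0+\tau]$, with $\tau\le1$. Then \eqref{eq:BDG} gives
\[
N\le[Z_{t_0}]_{r,p}+C\sqrt\tau\,(1+N).
\]
Choose $\tau$ with $C\sqrt\tau\le\frac12$ and iterate, starting from $[\kappa]_r\le C$. This bounds $[Z]_{r,p}$. The bounds for $Y=\Psi(Z)$ follow from Lemma \ref{lem:comp}.

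\emph{Step 3: the inverse Jacobian.} Let $\iota$ run over all scalar Brownian components. The matrix $M=(\nabla_xZ)^{-1}$ starts from the block diagonal matrix $(\nabla\kappa)^{-1}$ and solves
\[
dM=-M\Big(\nabla\tilde b-\sum_\iota\nabla\tilde\sigma_\iota\nabla\tilde\sigma_\iota\Big)dt-\sum_\iota M\,\nabla\tilde\sigma_\iota\,dB^\iota .
\]
The matrix $\Lambda_{jk}=\sup|\partial_k\tilde b^j|+\sum_\iota\sup|\partial_k\tilde\sigma^j_\iota|$ satisfies $\Lambda h_q\le Ch_q$ on $\sV$. By \eqref{eq:BDG}, the iteration of Step 2 applies to $\sum_k\sup\|M_{jk}\|_p\,h_q(k)$ and bounds it by $Ch_q(j)$. Thus $[M]_{1,p}\le C$. Since $K=M\,\nabla\Theta(Y)$, also $[K]_{1,p}\le C$. Finally, every derivative of $K$ is a sum of products $\pm K(\partial\cdots\partial J)K\cdots(\partial\cdots\partial J)K$. Summing such a product from right to left, as in Lemma \ref{lem:comp}, bounds $[K]_{r,p}$.
\end{proof}

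\section{Conditioning lemmas}\label{sec:cond}

We now substitute $x=\zeta$, and we fix $t$ and $v\subset[n]\subset\sV$. The input of particle $k$ is $\omega_k=(\zeta_k,B^k)$. The gradient in $\omega_k$ is $\sD^k=(\partial_k,D^k)$, where $D^k$ is the Malliavin derivative in $B^k$. We write $\omega_v=(\omega_j)_{j\in v}$, and similarly $B^v$ and $Y^v$. Put $\partial_\theta=\sum_l\partial_{\theta_l}$ and
\[
\cG=\sigma(B^v,Y^v_t),\qquad \cS_i=\beta_i^2+\sum_{j\in v}\Gamma_{ij}^2 .
\]
Note that $\sum_{i\in v}\cS_i=\cS(v)$, and that $\Gamma_{ij}=A_{ij}+A_{ji}+(AA^\top)_{ij}$.

\begin{definition}\label{def:O}
For a smooth random function $g(x,\theta)$, we write $g=\cO(c)$ if, for all $r$ and $p$,
\[
\sum_{m=0}^r\ \sum_{k_1,\dots,k_m\in\sI}\sup\|\partial_{k_1}\cdots\partial_{k_m}g(\zeta,\theta)\|_p\le Cc .
\]
The supremum runs over $\theta$ and any time variables. When $c$ depends on $\eps$, this is required for every $\eps\in(0,\frac12]$. We say that $g$ is \emph{attached to} $i\in[n]$ if $g=\cO(1)$ and
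\begin{align}
&\sD^kg=\cO(A_{ik})\quad\text{for }k\in\sV\setminus\{i\},\label{eq:att1}\\
&\partial_{\theta_l}g=\cO(A_{il}),\quad \partial_{\theta_l}^2g=\cO(\eta^l_i)\quad\text{for }l\in[n].\label{eq:att2}
\end{align}
\end{definition}

By the Leibniz rule, $\cO(c)\cO(c')=\cO(cc')$, and $\sum_k\cO(1)\,\partial_kg=\cO(c)$ whenever $g=\cO(c)$. Since $A_{il}^2\le\eta^l_i$, the functions attached to $i$ are stable under sums, products, $\partial_i$ and $\partial_\theta$.

The square of the matrix $A$ for the parameter $\eps/2$ is dominated by the matrix $A$ for $\eps$. This is why we let $\eps$ vary: it gives the rules
\begin{equation}\label{eq:conv}
\sum_m\cO(A_{jm})\cO(A_{mk})=\cO(A_{jk}),\qquad \sum_m\cO(\bar R_{jm})\cO(\bar R_{mk})=\cO(\bar R_{jk}).
\end{equation}

\begin{lemma}\label{lem:attached}
The functions $J_{jk}$, $K_{jk}$ and $\sD^kY^j$ are $\cO(\bar R_{jk})$. For $i\in[n]$, the functions $Y^i$ and $K_{ii}$ are attached to $i$, and
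\begin{equation}\label{eq:JK}
J_{ji}K_{ii}-1_{j=i}I=\cO(A_{ji}).
\end{equation}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:flow} with the scale of type (I) at $k$, for which $h_1(k)\ge1$. It shows that $J_{jk}$, $K_{jk}$ and $\partial_kK_{jj}$ are $\cO(\bar R_{jk})$. The scales of type (II) give \eqref{eq:att2} for $Y^i$ and $K_{ii}$.

For $s\le t$, the standard formula \cite[Section 2.3]{Nua06} reads
\[
D^k_sY^j_t=\sum_mJ_{jm}(t)\,K_{mk}(s)\,\hat\sigma^k(Y_s).
\]
By \eqref{eq:conv} this is $\cO(\bar R_{jk})$. The Malliavin derivative commutes with derivatives in $(x,\theta)$, so
\[
D^k_sK_{ii}=-\sum_{j,m}K_{ij}\,(\partial_mD^k_sY^j)\,K_{mi}=\sum_j\cO(\bar R_{ij})\cO(\bar R_{jk})=\cO(\bar R_{ik}).
\]
This proves \eqref{eq:att1}. For $j\ne i$, \eqref{eq:JK} follows from $J_{ji}=\cO(A_{ji})$. For $j=i$, it follows from $J_{ii}K_{ii}-I=-\sum_{m\ne i}J_{im}K_{mi}$ and \eqref{eq:conv}.
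\end{proof}

A \emph{test function} is a random variable $\psi=\psi(B^v,Y^v_t)$, where $\psi$ is bounded, measurable, and smooth with bounded gradient in its second argument. We write $\nabla_j\psi$ for the gradient in $y_j$. Test functions are dense in $L_2(\cG)$.

\begin{lemma}[Integration by parts]\label{lem:ibp}
Let $(a_j)_{j\in v}$ be random vectors, weakly differentiable in $\zeta$, with $\|a_j\|_4+\sum_{k\in\sV}\|\partial_ka_j\|_4\le\rho_j$. Then every test function satisfies
\[
\Big|\E\sum_{j\in v}a_j\cdot\nabla_j\psi\Big|\le C\Big(\sum_{j\in v}\rho_j^2\Big)^{1/2}\|\psi\|_2 .
\]
\end{lemma}

\begin{proof}
Extend $a$ and $\rho$ by zero to $\sV$ and put $u=Ka$. Since $Ju=a$, we have $\sum_{j\in v}a_j\cdot\nabla_j\psi=u\cdot\nabla_\zeta\psi$. By Lemma \ref{lem:attached},
\[
\|u_m\|_2+\sum_{k\in\sV}\|\partial_ku_m\|_2\le C(\bar R\rho)_m .
\]
Apply \eqref{eq:div} in the variable $\zeta$. The divergence of $u$ has $L_2$ norm at most $C|\bar R\rho|\le C|\rho|$.
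\end{proof}

\begin{lemma}[Conditioning]\label{lem:cond}
If $g$ is attached to $i\in v$, then, for every $\theta$,
\[
\|\E[g|\cG]\|_2\le\|\E[g|\omega_i]\|_2+C\Big(\sum_{j\in v}\Gamma_{ij}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $g$ is scalar. The Poincar\'e inequality in the variables $\omega_k$, $k\in v\setminus\{i\}$, gives
\begin{equation}\label{eq:inside}
\|\E[g|\omega_v]-\E[g|\omega_i]\|_2^2\le C\sum_{k\in v}A_{ik}^2 .
\end{equation}
Next we apply the covariance identity \eqref{eq:cov} in the variables $\omega_k$, $k\in\sV\setminus v$, keeping $\omega_v$ fixed. For a test function $\psi$ it gives
\begin{equation}\label{eq:outside}
\E\big[(g-\E[g|\omega_v])\psi\big]=\E\sum_{j\in v}a_j\cdot\nabla_j\psi,\qquad a_j=\sum_{k\notin v}\langle\tau^k,\sD^kY^j_t\rangle,
\end{equation}
where
\[
\tau^k=\int_0^1\E\big[(\sD^kg)(\omega^\lambda)\,\big|\,\omega\big]\,d\lambda .
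\]
The vector $\omega^\lambda$ has the law of $\omega$. A derivative in $\zeta_m$ passes inside the integral, with a factor $1$ or $\lambda$. Hence \eqref{eq:att1} gives $\|\tau^k\|_8+\sum_m\|\partial_m\tau^k\|_8\le CA_{ik}$. Also $\sD^kY^j=\cO(A_{jk})$ for $j\in v$ and $k\notin v$. So Lemma \ref{lem:ibp} applies with $\rho_j=C(AA^\top)_{ij}$. Taking the supremum over $\psi$ and adding \eqref{eq:inside} proves the claim.
\end{proof}

The \emph{swap} at a site $l$ exchanges the inputs of the twins over $l$ and replaces $\theta_l$ by $-\theta_l$. By uniqueness for \eqref{eq:twin}, it leaves $Y^i$ and $K_{ii}$ unchanged when $l\ne i$.

\begin{lemma}[Bias]\label{lem:bias}
Let $g=\cO(1)$ satisfy \eqref{eq:att2} and be invariant under the swaps at all sites $l\ne i$.
\begin{enumerate}[label=(\alph*)]
\item For every $\theta$, we have $\|\E[\partial_\theta g|\omega_i]\|_2\le C\beta_i$.
\item Suppose that such a $g$ is given for the twin system of each network $\xi^{(m)}$, with uniform constants. Suppose that its value at $\theta=0$ for $\xi^{(m)}$ is its value at $\theta=\one$ for $\xi^{(2m)}$, and that these values tend to $0$ in $L_2$ as $m\to\infty$. Then, in the twin system of $\xi$,
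\[
\|\E[g|\omega_i]\|_2\le C\beta_i\qquad\text{for }\theta=\lambda\one,\ \lambda\in[0,1].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $l\ne i$, the function $\E[g|\omega_i]$ is even in $\theta_l$. Its derivative in $\theta_l$ therefore vanishes at $\theta_l=0$, and so has $L_2$ norm at most $\sup_\theta\|\partial^2_{\theta_l}g\|_2\le C\eta^l_i$. For $l=i$ we use $\|\partial_{\theta_i}g\|_2\le CA_{ii}$. Now (a) follows from \eqref{eq:sumeta}.

By (a) and \eqref{eq:scaling}, $\E[g|\omega_i]$ varies by at most $C\beta_i/m$ in $L_2$ as $\lambda$ runs over $[0,1]$ in the twin system of $\xi^{(m)}$. Summing over $m=1,2,4,\dots$ gives (b).
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Time marginals}
Keep $\bar\nu^i$ fixed, and let $\phi_i(x)$ be the value at time $t$ of the solution of the $i$-th projected equation started from $\kappa_i(x)$. This is a diffeomorphism of $\R^d$ that depends only on $B^i$. Let $e^{-U_i}$ be the conditional density of $\bar Y^i_t=\phi_i(\zeta_i)$ given $B^i$. It is the same for all networks $\xi^{(m)}$. For $c\in[d]$ and the $c$-th basis vector $e_c$, define
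\begin{equation}\label{eq:g}
g^i_c=\zeta_i\cdot K_{ii}e_c-\dv_{x_i}(K_{ii}e_c)-\partial_cU_i(Y^i_t).
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:limit}
For every $r\ge0$ there are an exponent $c_r$ and a function $\Xi_r$ of $B^i$ such that
\[
|\nabla^rU_i(y)|\le\Xi_r(1+|y|)^{c_r},\qquad \|\Xi_r\|_p\le C\quad\text{for all }p .
\]
For the system \eqref{eq:system} on $\xi^{(m)}$, we have $Y^i_t\to\bar Y^i_t$ and $g^i_c\to0$ in $L_2$ as $m\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the twin system at $\theta=\lambda\one$, $\lambda\in[0,1]$. Let $\pp^\lambda$ be the conditional law of $Y^v_t$ given $B^v$. Let $\qq=e^{-U}$ with $U(y)=\sum_{i\in v}U_i(y_i)$.

\emph{Step 1: the velocity.} Both $Y^i_t$ and $\partial_\theta Y^i_t$ are attached to $i$. Lemma \ref{lem:bias}(a) applied to the first and Lemma \ref{lem:cond} applied to the second give $\|\E[\partial_\theta Y^i_t|\cG]\|_2^2\le C\cS_i$. Hence
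\begin{equation}\label{eq:velocity}
\big\|\E[\partial_\lambda Y^v_t|\cG]\big\|_2^2\le C\cS(v).
\end{equation}

\emph{Step 2: the score.} By Lemma \ref{lem:limit} and the chain rule, $\partial_cU_i(Y^i_t)$ is attached to $i$. Here we use that $U_i$ does not depend on $\omega_k$ for $k\ne i$. So $g^i_c$ is attached to $i$, and it satisfies the hypotheses of Lemma \ref{lem:bias}(b). Together with Lemma \ref{lem:cond} this gives
\[
\|\E[g^i_c|\cG]\|_2^2\le C\cS_i .
\]
Let $\psi$ be a test function. Integration by parts in $\zeta_i$ gives
\[
\E\big[(g^i_c+\partial_cU_i(Y^i_t))\psi\big]=\E\sum_{j\in v}J_{ji}K_{ii}e_c\cdot\nabla_j\psi=\E[e_c\cdot\nabla_i\psi]+\E\sum_{j\in v}a_j\cdot\nabla_j\psi,
\]
with $a_j=\cO(A_{ji})$ by \eqref{eq:JK}. Using Lemma \ref{lem:ibp} for the last sum, we find
\[
\big|\E\big[e_c\cdot\nabla_i\psi-\partial_cU_i(Y^i_t)\,\psi\big]\big|\le C\cS_i^{1/2}\|\psi\|_2 .
\]
By the Riesz representation theorem, there is $\varrho=(\varrho_i)_{i\in v}$ in $L_2(\cG)$, with $\|\varrho_i\|_2^2\le C\cS_i$, such that $\nabla\pp^\lambda=(\varrho-\nabla U)\pp^\lambda$ in the sense of distributions for almost every $B^v$. In other words,
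\begin{equation}\label{eq:fisher}
\E\,I(\pp^\lambda|\qq)\le C\cS(v).
\end{equation}
By Lemma \ref{lem:limit}, also $\E\,I(\pp^\lambda)\le C\cS(v)+C|v|$.

\emph{Step 3: one doubling.} Let $P^{v,m}_t$ be the law of $Y^v_t$ on the network $\xi^{(m)}$. Let $\mathcal H_m$ be the expected relative entropy, with respect to $\qq$, of its conditional law given $B^v$. We apply the first part of Lemma \ref{lem:curve} to $\lambda\mapsto Y^v_t$, and the second part conditionally on $B^v$. With \eqref{eq:velocity} and \eqref{eq:fisher} this gives
\[
W_2^2(P^{v,1}_t,P^{v,2}_t)+|\mathcal H_1-\mathcal H_2|\le C\cS(v).
\]
The same holds with $\xi^{(m)}$ in place of $\xi$. By \eqref{eq:scaling},
\begin{equation}\label{eq:step}
W_2^2(P^{v,m}_t,P^{v,2m}_t)+|\mathcal H_m-\mathcal H_{2m}|\le C\cS(v)/m^2 .
\end{equation}

\emph{Step 4: the limit $m\to\infty$.} Lemma \ref{lem:limit} gives $W_2(P^{v,m}_t,Q^v_t)\to0$. For the entropy, write
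\[
H(\pp|\qq)=\Ent(\pp)-\Ent(\qq)+\int U\,(\pp-\qq)
\]
and use \eqref{eq:HWI}. On the network $\xi^{(m)}$ we obtain
\[
\mathcal H_m\le C\big(\cS(v)+|v|\big)^{1/2}\|Y^v_t-\bar Y^v_t\|_2+\E\big[U(Y^v_t)-U(\bar Y^v_t)\big].
\]
The right-hand side tends to $0$, by Lemma \ref{lem:limit} and the moment bounds of Proposition \ref{prop:flow}. Summing \eqref{eq:step} over $m=1,2,4,\dots$ gives $W_2(P^v_t,Q^v_t)\le C\cS(v)^{1/2}$ and $\mathcal H_1\le C\cS(v)$. By joint convexity, $H(P^v_t|Q^v_t)\le\mathcal H_1$.

\emph{Step 5: removal of the standing assumptions.} A general network is the limit, as $\epsilon\to0$, of the positive networks with entries $(1-\epsilon)\xi_{ij}+\epsilon/n$. For a $C^1$ path, Gronwall's lemma shows that $Y$ and $\bar Y$ are continuous in $\xi$, and $\cS(v)$ is continuous too. The estimate passes to the limit by lower semicontinuity. For a general $\X$, take the $C^1$ approximations of Section \ref{sec:rough}. The constant $C$ is uniform along them, and the laws $P^v_t$ and $Q^v_t$ converge. Lower semicontinuity concludes the proof.
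\end{proof}

\subsection{Path space}

\begin{proof}[Proof of Theorem \ref{thm:path}]
As in Step 5 above, we may assume that $\xi$ is positive. In the twin system put
\[
g^j_t=\hat b^j(Y_t,\theta)-b^j(Y^j_t,\bar\nu^j_t).
\]
By Lemmas \ref{lem:lift} and \ref{lem:comp} and Proposition \ref{prop:flow}, $g^i_t$ is $\cO(1)$ and satisfies \eqref{eq:att2}. It is invariant under swaps at $l\neq i$. It tends to $0$ along $\xi^{(m)}$, by the coupling recalled in the appendix. So Lemma \ref{lem:bias}(b) gives $\|\E[g^i_t|\omega_i]\|_2\le C\beta_i$.

From now on $\theta=\one$. Let $\cG_t=\sigma(Y^v_s:s\le t)$. The innovation theorem and Girsanov's theorem give, as in \cite[Section 4]{Lac23},
\[
H(P^v|Q^v)=\frac12\sum_{i\in v}\int_0^T\|\E[g^i_t|\cG_t]\|_2^2\,dt .
\]
It is therefore enough to prove that $\|\E[g^i_t|\cG_t]\|_2^2\le C\cS_i$.

In this paragraph, suprema run over all times and all $\omega$. Since the noise is additive, $\partial_kY$ and $D^k_sY$ solve the linear equation $\dot w=\nabla\hat b(Y)w$, from bounded data carried by the vertex $k$. Their derivatives $D^m_{s'}$ solve the same equation from zero data, with the source $\nabla^2\hat b(Y)[\,\cdot\,,D^m_{s'}Y]$. We use Lemma \ref{lem:lift} and iterate over short intervals, as in Proposition \ref{prop:flow}. This gives first $\sum_m\sup|D^m_{s'}Y^j|\le C$, and then
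\begin{equation}\label{eq:pathbounds}
\sup|\sD^kY^j|+\sum_m\sup|D^m_{s'}\sD^kY^j|\le C\bar R_{jk}.
\end{equation}
By the chain rule, the same bound holds with $\hat b^j(Y)$ or $g^j$ in place of $Y^j$. In particular \eqref{eq:inside} holds for each component $g$ of $g^i_t$.

Let $\psi$ be a smooth bounded function, with bounded gradient, of the values of $Y^v$ at finitely many times in $[0,t]$. Define $\tau^k$ as in Lemma \ref{lem:cond}. Put $a_j=0$ for $j\notin v$, and
\[
a_j(s)=\sum_{k\notin v}\langle\tau^k,\sD^kY^j_s\rangle=\int_0^s\sum_{k\notin v}\big\langle\tau^k,\sD^k[\hat b^j(Y_r)]\big\rangle\,dr\qquad\text{for }j\in v .
\]
As in \eqref{eq:outside}, $\E[(g-\E[g|\omega_v])\psi]$ is the expected derivative of $\psi$ in the direction $a$. Let $u=\dot a-\nabla\hat b(Y)a$. Then $\langle DY_s,u\rangle=a(s)$, because both sides solve $\dot w=\nabla\hat b(Y)w+u$ with $w(0)=0$. By \eqref{eq:div},
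\[
\E\big[(g-\E[g|\omega_v])\psi\big]=\E\langle D\psi,u\rangle=\E[\psi\,D^*u].
\]
Put $\rho_j=1_{j\in v}(AA^\top)_{ij}$. By \eqref{eq:pathbounds}, each of $a_j$ and $\dot a_j$ is bounded by $C\rho_j$, and so is the sum over $m$ of the suprema of its derivatives $D^m_{s'}$. Lemma \ref{lem:lift} then gives
\[
\sup|u_j|+\sum_m\sup|D^m_{s'}u_j|\le C(\bar R\rho)_j .
\]
So $\|D^*u\|_2\le C|\rho|\le C\cS_i^{1/2}$. The functions $\psi$ are dense in $L_2(\cG_t)$, and the required bound follows.
\end{proof}

\subsection{The lower bound and the corollary}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $Y^i=(u_i,w_i)$ and $z_i=\sum_j\xi_{ij}\tanh u_j$, and consider
\[
du_i=z_i\,dt+\varsigma\,dB^{i,1},\qquad dw_i=\Big(\sum_j\xi_{ij}\tanh w_j+z_i^2\Big)dt+\varsigma\,dB^{i,2}.
\]
Since $\tanh$ is odd, the independent projection is $\bar Y^i=\zeta_i+\varsigma B^i$. Thus $Q^v_1$ is the centred Gaussian law with covariance $(1+\varsigma^2)I$. By Talagrand's inequality, it suffices to bound $W_2^2$ from below.

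Both drifts are bounded by $2$. For $a=1,2$ let
\[
\chi^a_j=\inf\{\tanh'(\zeta_{j,a}+\varsigma B^{j,a}_s+y):s\le1,\ |y|\le2\},\qquad c=\exp\E\log\chi^a_j>0 .
\]
By Jensen's inequality, a product of $m$ random variables with this law has expectation at least $c^m$, whatever their dependence.

The Jacobian of $u$ solves a linear equation whose matrix is at least $\xi\operatorname{diag}(\chi^1)$. So it is at least $\exp(t\,\xi\operatorname{diag}\chi^1)$ at time $t$. In the same way, $D^k_su_j\ge\varsigma1_{j=k}$. Insert these bounds in \eqref{eq:cov} and expand the exponentials. The covariance matrix $\Sigma$ of $(u_i(1))_{i\in v}$ then satisfies
\[
\big(\Sigma-(1+\varsigma^2)I\big)_{ij}\ge\big(e^{c\xi}e^{c\xi^\top}-I\big)_{ij}\ge0 .
\]
The Poincar\'e inequality shows that the operator norm of $\Sigma$ is at most $2e^2$.

Projecting $z_j$ on the first coordinates of the $\zeta_l$, and using $\partial_{\zeta_{l,1}}z_j\ge\xi_{jl}\chi^1_l$, gives $\E z_j(t)^2\ge c^2s_j$. Let $w^0$ solve the second equation without the term $z_i^2$. By symmetry $\E w^0=0$. The difference $w-w^0$ solves a linear equation with source $(z_i^2)_i$, whose matrix is at least $\xi\operatorname{diag}(\chi^2)$. As $\chi^2$ is independent of $z$,
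\[
\E w(1)\ge c^2\int_0^1e^{c(1-t)\xi}s\,dt\ge\tfrac12c^2e^{c\xi/2}s .
\]
Gelbrich's inequality \cite{Gel90} for $u$ and Jensen's inequality for $w$ give
\[
W_2^2(P^v_1,Q^v_1)\ge\big\|\Sigma^{1/2}-(1+\varsigma^2)^{1/2}I\big\|_F^2+\sum_{i\in v}(\E w_i(1))^2 .
\]
Since $\Sigma$ has bounded operator norm, the first term is at least a constant times $\|\Sigma-(1+\varsigma^2)I\|_F^2$. The claim follows after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\eps=\frac12$. The row sums, column sums and operator norm of $R$ are at most $2$, and
\[
\Gamma=\eps(\xi+\xi^\top)+\Gamma',\qquad \Gamma'=\eps^2\big(\xi R\xi+(\xi R\xi)^\top+\xi RR^\top\xi^\top\big).
\]
Hence the entries of $\Gamma$, $\Gamma'$ and $\beta$ are at most $C\delta$, and the row sums of $\Gamma$ are at most $C$. This gives (i). It also gives (ii), because
\[
\sum_{i,j\in v}(\Gamma'_{ij})^2\le C\delta\,\langle1_v,\Gamma'1_v\rangle\le C\delta\big(|\xi1_v|^2+|\xi^\top1_v|^2\big).
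\]
If $\xi$ has zero diagonal, then
\begin{equation}\label{eq:diag}
\eps^2s_i\le\Gamma_{ii}=\Gamma'_{ii}\le C(s_i+s_i').
\end{equation}
Moreover $\|\Gamma\|_F\le C\|\xi\|_F$ and $\sum_i\beta_i^2\le4\sum_i\Gamma_{ii}^2$. Averaging \eqref{eq:S} over $v$ gives (iii).

In case (iv), $\Gamma'=\eps^2(2R+R^2)\xi^2$. Two distinct vertices have at most one common neighbour, so each column of $\xi^2$ has squared norm at most $2/\Delta^2$. Thus $\sum_j(\Gamma'_{ij})^2\le C/\Delta^2$ for each $i$, and (iv) follows.

Finally, the lower bound of Theorem \ref{thm:lower} is at least a constant times $\sum_{i,j\in v}\xi_{ij}^2+\sum_{i\in v}s_i^2$. This matches (iv), and its average matches (iii) when $s=s'$. Entropy on path space dominates the entropy at time $1$, so the same conclusion holds there.
\end{proof}

\appendix
\section{The limiting flow}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
In the system \eqref{eq:system} on $\xi^{(m)}$, replace $\zeta_i$ by a deterministic point $x$ and keep the other inputs random. Let $\phi^m(x)$ be the resulting value of $Y^i_t$, and $k^m(x)$ that of $K_{ii}$. Proposition \ref{prop:flow} bounds $\phi^m-\kappa_i$, $k^m$ and all their derivatives in every $L_p$, uniformly in $x$ and $m$. The proof of \eqref{eq:JK} is uniform in $x$. It shows that $\nabla\phi^m\,k^m-I$ and its derivatives are at most $C/m$ in $L_p$.

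Here $n$ and the $C^1$ path $X$ are fixed. The coefficients are bounded, and they are Lipschitz in the position and in the bounded Lipschitz distance between measures. Couple each particle with a solution of its projected equation that has the same inputs. The classical argument of \cite{Szn91}, using Gronwall's lemma and the law of large numbers at each of the $n$ sites, shows that each $\nu^j_s$ converges to $\bar\nu^j_s$ in probability and that $\phi^m(x)\to\phi_i(x)$ in $L_2$, uniformly in $x$. In particular $Y^i_t\to\bar Y^i_t$ in $L_2$. This part does not use Assumption \ref{ass:init}(b).

Interpolation with the uniform derivative bounds gives $\phi^m\to\phi_i$ in $C^r_{\mathrm{loc}}$, in probability, for every $r$. Consequently $k^m$ and $\nabla k^m$ converge pointwise, in probability, to $(\nabla\phi_i)^{-1}$ and its gradient. By Fatou's lemma, $\phi_i-\kappa_i$ and $(\nabla\phi_i)^{-1}$, together with their derivatives, are bounded by $C$ in $L_p$, uniformly in $x$.

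Let $F$ be any one of these random fields. The Sobolev embedding on unit cubes gives, for $p>2d$,
\[
\E\sup_x\frac{|F(x)|^p}{(1+|x|)^{p/2}}\le C\sum_{z\in\mathbf Z^d}(1+|z|)^{-p/2}\le C .
\]
Thus $|F(x)|\le\Xi(1+|x|)^{1/2}$, where $\Xi$ is a function of $B^i$ with all moments bounded. Since $\kappa_i^{-1}$ is Lipschitz, the case $F=\phi_i-\kappa_i$ yields
\[
|\phi_i^{-1}(y)|\le C(1+|y|+\Xi^2).
\]
The change of variables formula reads
\begin{equation}\label{eq:U}
U_i(\phi_i(x))=\tfrac12|x|^2+\log|\det\nabla\phi_i(x)|+\tfrac d2\log2\pi .
\end{equation}
For $r\ge1$, it shows that $\nabla^rU_i(\phi_i(x))$ is a polynomial in $x$, in $(\nabla\phi_i(x))^{-1}$ and in the derivatives of $\phi_i$ at $x$. The logarithm in \eqref{eq:U} is bounded in absolute value by $d(|\nabla\phi_i|+|(\nabla\phi_i)^{-1}|)$. This proves the growth bounds.

Finally, $g^i_c$ is bounded in $L_4$ along $\xi^{(m)}$. It converges in probability to the value at $x=\zeta_i$ of
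\[
x\cdot(\nabla\phi_i)^{-1}e_c-\dv\big((\nabla\phi_i)^{-1}e_c\big)-\partial_cU_i(\phi_i).
\]
This expression vanishes, by the derivative of \eqref{eq:U} and Piola's identity
\[
\dv\big(\det(\nabla\phi_i)\,(\nabla\phi_i)^{-1}e_c\big)=0 .
\]
Hence $g^i_c\to0$ in $L_2$.
\end{proof}

\begin{thebibliography}{CDFO13}

\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[AL26]{AL26} M.~Arnese and D.~Lacker, \emph{Sharp propagation of chaos for mean field Langevin dynamics, control, and games}, arXiv:2603.10988.

\bibitem[CDFO13]{CDFO13} D.~Crisan, J.~Diehl, P.~K.~Friz and H.~Oberhauser, \emph{Robust filtering: correlated noise and multidimensional observation}, Ann. Appl. Probab. \textbf{23} (2013).

\bibitem[Cha09]{Cha09} S.~Chatterjee, \emph{Fluctuations of eigenvalues and second order Poincar\'e inequalities}, Probab. Theory Related Fields \textbf{143} (2009).

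\bibitem[Dav08]{Dav08} A.~M.~Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008).

\bibitem[Due21]{Due21} M.~Duerinckx, \emph{On the size of chaos via Glauber calculus in the classical mean-field dynamics}, Comm. Math. Phys. \textbf{382} (2021).

\bibitem[FH20]{FH20} P.~K.~Friz and M.~Hairer, \emph{A course on rough paths}, 2nd ed., Springer, 2020.

\bibitem[FHL21]{FHL21} P.~K.~Friz, A.~Hocquet and K.~L\^e, \emph{Rough stochastic differential equations}, arXiv:2106.10340.

\bibitem[FHL25]{FHL25} P.~K.~Friz, A.~Hocquet and K.~L\^e, \emph{McKean--Vlasov equations with rough common noise}, arXiv:2507.13149.

\bibitem[FLZ25]{FLZ25} P.~K.~Friz, K.~L\^e and H.~Zhang, \emph{Randomisation of rough stochastic differential equations}, arXiv:2503.06622.

\bibitem[Gel90]{Gel90} M.~Gelbrich, \emph{On a formula for the $L^2$ Wasserstein metric between measures on Euclidean and Hilbert spaces}, Math. Nachr. \textbf{147} (1990).

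\bibitem[GGP24]{GGP24} J.~Grass, A.~Guillin and C.~Poquet, \emph{Sharp propagation of chaos for McKean--Vlasov equation with non constant diffusion coefficient}, arXiv:2410.20874.

\bibitem[Gra26]{Gra26} J.~Grass, \emph{Quantitative large population limit for non exchangeable diffusions in Fisher information}, arXiv:2604.11385.

\bibitem[JPS25]{JPS25} P.-E.~Jabin, D.~Poyato and J.~Soler, \emph{Mean-field limit of non-exchangeable systems}, Comm. Pure Appl. Math. \textbf{78} (2025).

\bibitem[Kun90]{Kun90} H.~Kunita, \emph{Stochastic flows and stochastic differential equations}, Cambridge University Press, 1990.

\bibitem[Lac23]{Lac23} D.~Lacker, \emph{Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions}, Probab. Math. Phys. \textbf{4} (2023).

\bibitem[LYZ24]{LYZ24} D.~Lacker, L.~C.~Yeung and F.~Zhou, \emph{Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation}, arXiv:2409.08882.

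\bibitem[NP12]{NP12} I.~Nourdin and G.~Peccati, \emph{Normal approximations with Malliavin calculus}, Cambridge University Press, 2012.

\bibitem[Nua06]{Nua06} D.~Nualart, \emph{The Malliavin calculus and related topics}, 2nd ed., Springer, 2006.

\bibitem[OV00]{OV00} F.~Otto and C.~Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. \textbf{173} (2000).

\bibitem[ST21]{ST21} \L.~Szpruch and A.~Tse, \emph{Antithetic multilevel sampling method for nonlinear functionals of measure}, Ann. Appl. Probab. \textbf{31} (2021).

\bibitem[SY26]{SY26} M.~Shkolnikov and L.~C.~Yeung, \emph{Universal central limit theorem for non-exchangeable interacting diffusions}, arXiv:2607.07598.

\bibitem[Szn91]{Szn91} A.-S.~Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Math. \textbf{1464}, Springer, 1991.

\bibitem[Wan24]{Wan24} S.~Wang, \emph{Sharp local propagation of chaos for mean field particles with $W^{-1,\infty}$ kernels}, arXiv:2403.13161.

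\end{thebibliography}
\end{document}
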